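\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}

\title{Identification in Stochastic Choice: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caradonna and Turansick showed that two distributions over preferences yield the same choice probabilities exactly when their difference is a linear combination of Ryser swaps. We prove this in a few lines from the definitions, without Block--Marschak polynomials, network flows, or any construction of a sequence of swaps. The proof examines the shortest initial segment on which a counterexample has non-zero mass. The same argument covers random choice, frame-dependent choice, and dynamic discrete choice.
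\end{abstract}

\section{Introduction}

Different populations can make the same aggregate choices. An analyst who wants to draw conclusions about preferences from choice shares therefore needs to know which differences between populations the data cannot see.

For the random utility model, \citet{CT26} give a complete answer. If two preferences have the same set of $k$ best alternatives, exchanging their rankings of the remaining alternatives leaves aggregate choice unchanged. Their main theorem says that these exchanges, which they call \emph{Ryser swaps}, account for every failure of identification. Their proof converts choice probabilities into a network flow, and then turns one path decomposition of that flow into another, path by path and edge by edge.

This paper gives a direct proof. If the swaps missed some unobservable direction, there would be a non-zero signed measure that is both unobservable and orthogonal to every swap. The smallest case already shows why no such measure exists.

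\begin{example}\label{ex:four}
Take the preferences $abcd$, $abdc$, $bacd$ and $badc$ of \citet{Fi98}, each listed from best to worst. A signed measure on them is a table:
\[
\begin{array}{c|cc}
 & cd & dc\\ \hline
ab & p & q\\
ba & r & s
\end{array}
\]
Suppose it has no effect on choice shares. Choice from $\{a,b,c,d\}$ forces both row sums to be zero, and choice from $\{c,d\}$ forces both column sums to be zero. Orthogonality to the swap reads $p-r=q-s$, so the rows differ by a constant. Since their sums agree, the rows are equal. Each entry is then half of its column sum, which is zero.\hfill$\blacksquare$
\end{example}

The general proof runs this argument once, at a shortest initial segment with non-zero mass. Minimality does two jobs: it makes the row sums vanish, and it removes all the unwanted terms from one choice probability. The whole proof is Appendix~\ref{app:main}, which uses only the definitions and identity~\eqref{eq:choice} below.

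Section~\ref{sec:model} sets up the model. Section~\ref{sec:geometry} states the theorem, together with a supplement on keeping all intermediate measures non-negative. Section~\ref{sec:beyond} treats other models. Section~\ref{sec:lit} compares the proof with earlier arguments, and Section~\ref{sec:conc} concludes.

\section{The Random Utility Model}\label{sec:model}

Let $X$ be a non-empty finite set of alternatives. A \textbf{string} $u$ is a possibly empty list of distinct alternatives, and $|u|$ is its length. A \textbf{preference} is a string listing all of $X$, from best to worst. We write $\mathcal L$ for the set of preferences, $\Delta(\mathcal L)$ for the probability distributions on it, and $\mathbb R^{\mathcal L}$ for the signed measures, with the standard inner product.

From a non-empty menu $A\subseteq X$, a preference chooses the first element of $A$ that it lists. For $\delta\in\mathbb R^{\mathcal L}$ and $x\in A$, let $\Phi(\delta)(x,A)$ be the total $\delta$-mass of the preferences that choose $x$ from $A$. The map $\Phi$ is linear. Distributions $\mu$ and $\mu'$ are \textbf{observationally equivalent} if $\Phi(\mu)=\Phi(\mu')$.

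A \textbf{completion} of $u$ is a string $w$ such that the concatenation $uw$ is a preference. The \textbf{mass} of $u$ is
\[
\delta[u]=\sum_{w}\delta(uw),
\]
where $w$ runs over the completions of $u$. A preference chooses $x\in A$ exactly when the string preceding $x$ avoids $A$. Hence
\begin{equation}\label{eq:choice}
\Phi(\delta)(x,A)=\sum_{v\text{ a string in }X\setminus A}\delta[vx],
\end{equation}
where $v$ may have any length, including zero.

\section{The Geometry of Observational Equivalence}\label{sec:geometry}

\subsection{Swaps and the Ryser Subspace}

Write $u\sim v$ if the strings $u$ and $v$ contain the same alternatives. Such strings have the same completions. A \textbf{Ryser swap} is a signed measure
\begin{equation}\label{eq:swap}
\one_{uw'}+\one_{vw}-\one_{uw}-\one_{vw'},
\end{equation}
where $u\sim v$, the strings $w,w'$ are completions of $u$, and $\one$ denotes a point mass. It replaces the pair $(uw,vw')$ by the pair $(uw',vw)$. The \textbf{Ryser subspace} $\mathcal R$ is the linear span of the swaps.

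\begin{theorem}[{\citealp[Theorem 1]{CT26}}]\label{thm:main}
The kernel of $\Phi$ is $\mathcal R$. Thus observational equivalence of $\mu,\mu'\in\Delta(\mathcal L)$ holds exactly when $\mu-\mu'\in\mathcal R$. For every restriction $\mathcal M\subseteq\Delta(\mathcal L)$ and every $\mu\in\mathcal M$, the members of $\mathcal M$ equivalent to $\mu$ form the set $(\mu+\mathcal R)\cap\mathcal M$.
\end{theorem}

In terms of Example~\ref{ex:four}, each subset of $X$ defines a table with entries $\delta(uw)$. Its rows are indexed by the orderings $u$ of the subset and its columns by their completions $w$. A measure is orthogonal to $\mathcal R$ exactly when, in each of these tables, any two rows differ by a constant.

\subsection{Swapping Within the Simplex}

Theorem~\ref{thm:main} concerns linear combinations. One may also want to perform the swaps one at a time without creating negative mass, as the construction of \citet{CT26} does. This too follows quickly from \eqref{eq:choice}. It is not needed for Theorem~\ref{thm:main}.

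Say that two non-negative measures are \textbf{connected} if one can be turned into the other by adding finitely many non-negative multiples of swaps in succession, with every intermediate measure non-negative. This is an equivalence relation, because the negative of a swap is a swap.

\begin{theorem}\label{thm:connected}
Two distributions in $\Delta(\mathcal L)$ are connected exactly when they are observationally equivalent.
\end{theorem}

The proof replaces each table by the one with the same margins and independent rows and columns. Doing so from the top of the ranking down leads to a distribution that depends only on the data.

\section{Beyond Random Utility}\label{sec:beyond}

\citet{CT26} obtain their swap theorems for other models from a statement about graphs (their Lemma~3 and Theorem~8). Our arguments prove that statement as well.

Fix a finite acyclic directed graph, with parallel edges allowed, that has a unique source $s$ and a unique sink $t\ne s$. Let $\mathcal P$ be the set of paths from $s$ to $t$, viewed as lists of edges. The \textbf{flow} of $\delta\in\mathbb R^{\mathcal P}$ on an edge $e$ is $f_\delta(e)=\sum_{P\ni e}\delta(P)$.

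The role of strings is now played by \textbf{initial paths}, the possibly empty paths starting at $s$. Write $u\sim v$ if $u$ and $v$ end at the same node. Their completions are the paths from that node to $t$. Masses, swaps and connectedness are defined as before.

\begin{theorem}\label{thm:graph}
(i) A signed measure on $\mathcal P$ has zero flow exactly when it lies in the span of the swaps. (ii) Two non-negative measures on $\mathcal P$ have the same flow exactly when they are connected.
\end{theorem}

We record the consequence for the three models in Theorems~5--7 of \citet{CT26}. In each, a population is a distribution over types.

\subsubsection*{Random Choice}
A type selects one element from each of the menus $A_1,\dots,A_m$. The data are the choice probabilities on these menus. A swap exchanges the selections of two types from one menu.

\subsubsection*{Frame-Dependent Choice}
In this model, due to \citet{CM25}, each alternative $x$ has a framed copy $x^F$ and an unframed copy $x^N$. A type is a list $x_1^F\cdots x_k^F y^N$, where the $x_i$ are distinct and $y$ is one of them. Given a recommendation $A\subseteq X$, it chooses the alternative named by its first symbol in $\{x^F:x\in A\}\cup\{x^N:x\notin A\}$. The data are the choice probabilities under all recommendations. A swap exchanges initial segments of two types that consist of the same symbols.

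\subsubsection*{Dynamic Discrete Choice}
A type is a sequence of choices in $X^T$. The data are the distribution of the first choice, and that of each later choice conditional on each preceding choice of positive probability. A swap exchanges the histories of two types up to a date at which they choose alike.

\begin{corollary}\label{cor:models}
In each of these models, two populations generate the same data exactly when their difference lies in the span of that model's swaps.
\end{corollary}

\section{Related Literature}\label{sec:lit}

Theorem~\ref{thm:main} is due to \citet{CT24,CT26}, who build on the example of \citet{Fi98}. Their proof has two stages. The first uses the polynomials of \citet{BM60}, through the work of \citet{Fa78} and \citet{Fio04}, to replace choice probabilities by a flow on the lattice of subsets of $X$. The second connects any two decompositions of that flow, using two ``zipper'' lemmas and an algorithm that removes one path at a time.

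The second stage has close relatives in other fields. In algebraic statistics, \citet{Cs09} finds a Markov basis of such exchanges for the L-decomposable model, whose sufficient statistics are these flows. \citet{SW12} extend her analysis to graded posets. Those results connect non-negative integer measures by integer moves, a refinement we do not pursue.

The closest work is in combinatorial optimization. \citet[Proposition~1 and Theorem~1]{CKLWW23} show that a function on the paths of an acyclic graph is orthogonal to all swaps exactly when it is a sum of edge weights. \citet[Theorem~13]{Ma22} obtains an equivalent result using Farkas' lemma. This is the dual form of Theorem~\ref{thm:graph}(i), and it gives the shortest earlier route to Theorem~\ref{thm:main} that we know. Following \c{C}ela et al., one fixes a tree of reference paths, defines edge weights from it, and checks that the weights are well defined and reproduce the function. One then takes orthogonal complements, and applies Block--Marschak inversion to pass between flows and choice probabilities.

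We share with \c{C}ela et al.\ the reading of the swap equation as saying that a difference is constant. Our departure is to impose that equation and $\Phi(\delta)=0$ on the \emph{same} vector. The vector then only has to be shown to vanish, so there are no reference paths to choose and no weights to construct or verify. Working at a shortest string makes the inversion stage unnecessary as well.

Finally, the recursion in our proof of Theorem~\ref{thm:connected} is essentially the one that \citet{Fa78} uses to build a rationalization, and that underlies the branching-independent representation of \citet{Su24}. We observe that each of its steps can be carried out by swaps.

\section{Conclusion}\label{sec:conc}

Ryser swaps span all unobservable directions for an elementary reason. A counterexample orthogonal to the swaps would have a shortest string $ux$ of non-zero mass. Reordering $u$ would not change that mass, and a single choice probability would then detect it. The same reasoning applies to any model whose types are the paths of an acyclic graph and whose data are equivalent to the flow.

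\appendix

\section{Proofs for Random Utility}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Consider a swap \eqref{eq:swap} and a menu $A$. If $A$ contains an alternative of $u$, then $uw$ and $uw'$ choose alike from $A$, as do $vw$ and $vw'$. Otherwise $uw$ and $vw$ choose alike, as do $uw'$ and $vw'$. In both cases the four terms cancel, so $\mathcal R\subseteq\ker\Phi$.

If the inclusion is strict, some non-zero $\delta\in\ker\Phi$ is orthogonal to $\mathcal R$. Take a shortest string of non-zero mass. It is not the empty string, whose mass is $\sum_y\Phi(\delta)(y,X)=0$, so write it as $ux$ with $x\in X$.

Let $v\sim u$. Orthogonality to \eqref{eq:swap} says that the difference $\delta(uw)-\delta(vw)$ is the same for every completion $w$. These differences sum to $\delta[u]-\delta[v]$, which is zero by minimality, so they all vanish. Summing over the completions that begin with $x$ gives $\delta[vx]=\delta[ux]$.

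Now apply \eqref{eq:choice} to the menu $A$ of alternatives not in $u$. The terms with $|v|<|u|$ vanish by minimality, and the remaining $v$ are the $|u|!$ reorderings of $u$. Therefore
\[
0=\Phi(\delta)(x,A)=|u|!\;\delta[ux]\neq 0,
\]
a contradiction. Hence $\ker\Phi=\mathcal R$. The other two assertions follow because $\Phi$ is linear.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:connected}}\label{app:connected}

\begin{proof}
Swaps preserve $\Phi$, so connected distributions are equivalent.

For the converse, let $\nu\ge0$, let $C$ be a $\sim$-class of strings, and put $m=\sum_{v\in C}\nu[v]$. If $m=0$, let $\nu^C=\nu$. Otherwise define
\begin{equation}\label{eq:mix}
\nu^C(uw)=\frac{\nu[u]}{m}\sum_{v\in C}\nu(vw)\qquad(u\in C),
\end{equation}
and let $\nu^C$ agree with $\nu$ on all other preferences.

The measures $\nu$ and $\nu^C$ are connected. Indeed, if $m>0$, then for each ordered pair of preferences $(uw,vw')$ with $u,v\in C$, equal or not, apply the swap \eqref{eq:swap} with weight $\nu(uw)\nu(vw')/(2m)$. The negative terms of these swaps withdraw a total of $\nu(uw)$ from each $uw$, and the positive terms deposit a total of $\nu^C(uw)$. So the result is $\nu^C$. Since withdrawals never exceed the initial mass, every intermediate measure is non-negative.

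For $0\le k<|X|$, let $T_k\nu$ result from doing this for every class of strings of length $k$. These operations affect disjoint sets of preferences. Take $u$ of length $k$ in a class $C$, let $A$ be the set of alternatives not in $u$, and let $x\in A$. By \eqref{eq:mix} and \eqref{eq:choice},
\[
(T_k\nu)[ux]=\frac{\nu[u]}{m}\sum_{v\in C}\nu[vx]
=\frac{\nu[u]}{m}\Bigg(\Phi(\nu)(x,A)-\sum_{\substack{v\text{ a string in }X\setminus A\\ |v|<k}}\nu[vx]\Bigg),
\]
read as zero if $m=0$. Thus $\Phi(\nu)$ and the $\nu$-masses of strings of length at most $k$ determine the $T_k\nu$-masses of strings of length $k+1$, and by summation those of all shorter strings. Moreover, $\Phi(T_k\nu)=\Phi(\nu)$.

Let $\mu$ and $\mu'$ be equivalent. Both give the empty string mass one. By induction, $T_k\cdots T_0\mu$ and $T_k\cdots T_0\mu'$ give equal masses to all strings of length at most $k+1$. For $k=|X|-1$ they are the same distribution, and it is connected to both $\mu$ and $\mu'$.
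\end{proof}

\section{Proofs for Other Models}

\subsection{Proof of Theorem~\ref{thm:graph}}

\begin{proof}
Order the nodes so that every edge leads to a later node. In place of \eqref{eq:choice} we have
\begin{equation}\label{eq:flow}
f_\delta(e)=\sum_v\delta[ve],
\end{equation}
where $v$ runs over the initial paths ending at the tail of $e$. The mass of the empty path is the total flow out of $s$. Swaps have zero flow, since the pairs $(uw,vw')$ and $(uw',vw)$ use the same edges, counted with multiplicity. This gives one direction of each claim.

(i) If the other direction fails, some $\delta\ne0$ with zero flow is orthogonal to all swaps. Choose an initial path $ue$ of non-zero mass whose last edge $e$ has the earliest possible tail. Every $v\sim u$ has zero mass, because it is empty or its last edge has an earlier tail. The differences $\delta(uw)-\delta(vw)$ are constant in $w$ and sum to zero, so they vanish, and $\delta[ve]=\delta[ue]$. By \eqref{eq:flow}, $f_\delta(e)$ is a positive multiple of $\delta[ue]$, a contradiction.

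(ii) Start from a non-negative measure with flow $f$, and visit the nodes $z\ne t$ in order. At $z$, replace the current measure $\nu$ by the measure $\nu^C$ of \eqref{eq:mix}, where $C$ is the set of initial paths ending at $z$. The swaps in Appendix~\ref{app:connected} connect $\nu$ to $\nu^C$, so the flow remains $f$. For $u\in C$ and $e$ leaving $z$, equations \eqref{eq:mix} and \eqref{eq:flow} give
\[
\nu^C[ue]=\nu[u]\,f(e)/m,
\]
where $m$ is the flow out of $z$, and the value is zero if $m=0$. These swaps exchange only the parts of paths after $z$, so they preserve the mass of every initial path whose last edge leaves an earlier node. By induction, after $z$ is visited, $f$ determines the mass of every initial path whose last edge leaves $z$ or an earlier node. The final measure therefore depends only on $f$, and every non-negative measure with flow $f$ is connected to it.
\end{proof}

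\subsection{Proof of Corollary~\ref{cor:models}}

\begin{proof}
We apply Theorem~\ref{thm:graph}(i) to the graphs in Online Appendix~B of \citet{CT26}, the second of which comes from \citet{CM25}. In each, the paths from source to sink are the types.

\emph{Random choice.} Take nodes $0,\dots,m$, with one edge from $i-1$ to $i$ for each element of $A_i$. The flow is the data. A path swap at node $i$ is the sum of the single-menu swaps at $A_{i+1},\dots,A_m$, performed in turn. Conversely, single-menu swaps have zero flow. So the two kinds of swap have the same span.

\emph{Frame-dependent choice.} The nodes are the subsets $S\subseteq X$, with source $\varnothing$, and a sink $t$. For each $x\in X$, an edge $e(S,x)$ leaves $S$. If $x\notin S$, it is labeled $x^F$ and leads to $S\cup\{x\}$. If $x\in S$, it is labeled $x^N$ and leads to $t$. The non-zero path swaps are the model's non-zero swaps. Under the recommendation $X\setminus S$, a type chooses $x$ exactly when its path exits the family of subsets of $S$ along an edge of the form $e(S',x)$. The probability of this is the flow on $e(S,x)$ plus the flows on certain edges $e(S',x)$ with $S'\subsetneq S$. By induction on $|S|$, the data and the flow determine each other.

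\emph{Dynamic discrete choice.} Take $T$ layers, each a copy of $X$, preceded by a source and followed by a sink. Join each node to every node in the next layer. The non-zero path swaps are again the model's non-zero swaps. The flow lists the distributions of the first choice, of each pair of consecutive choices, and of the last choice. It determines the data by conditioning, and the data determine it by multiplying and summing forward from the first date.
\end{proof}

\end{document}
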